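# Optimal Gaussian comparison for the spectrum of positively curved weighted manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that the eigenvalues of a weighted Euclidean space satisfying CD(1,∞) dominate those of Gaussian space, and asked what happens on curved spaces. We determine, up to universal constants, the smallest possible $k$-th eigenvalue of an $n$-dimensional CD(1,∞) manifold, for all $n\ge2$ and all $k$. It has the Gaussian order for $k\le e^n$, and order $(\log k)^2/n$ for $k>e^n$. If also $\mathrm{Ric}\ge0$, the Gaussian comparison holds for every $k$ up to a universal constant. Under the hypotheses $\mathrm{Ric}\ge0$, $\nabla^2V\ge g$ of Milman's refined conjecture, we prove the sharp comparison of heat traces, with rigidity. We also show that the conjectured comparison of individual eigenvalues fails in every dimension $n\ge3$.

## 1. Introduction

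Let $(M,g)$ be a complete connected $n$-dimensional Riemannian manifold without boundary. Let $V$ be smooth, and put $\mu=e^{-V}\mathrm{vol}$ and $L=\Delta-\langle\nabla V,\nabla\cdot\rangle$. The condition CD(1,∞) is
$$\mathrm{Ric}+\nabla^2V\ge g.$$
The case CD($\rho$,∞), $\rho>0$, reduces to this one by scaling.

Under CD(1,∞) the measure $\mu$ is finite, and we normalize it to have mass one. The spectrum $0=\lambda_1<\lambda_2\le\cdots$ of $-L$ is discrete, and $\lambda_2\ge1$. Write $Z(t)=\sum_k e^{-t\lambda_k}$. Standard Gaussian space $\mathbb R^n$ has heat trace $(1-e^{-t})^{-n}$ and $k$-th eigenvalue
$$m_k=\min\Big\{m\in\mathbb N_0:\binom{n+m}{n}\ge k\Big\}.$$

### Previous results

Milman [14, Theorem 1.1] deduced from Caffarelli's contraction theorem that $\lambda_k\ge m_k$ when $(M,g)$ is Euclidean. He asked whether this holds in general (Question 1), and observed that round spheres violate it. He conjectured it tentatively for manifolds diffeomorphic to $\mathbb R^n$ (Conjecture 1\*). His refined Conjecture 1 assumes in addition that
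$$\mathrm{Ric}\ge0,\qquad \nabla^2V\ge g. \tag{1}$$
His stronger Conjecture 2 asserts that such a space is the image of Gaussian space under a measure-preserving contraction.

To our knowledge, the best previous results are the following.

- Aryan [2] disproved Conjecture 1\* for $n\ge4$, even with nonnegative sectional curvature. He disproved Conjectures 1 and 2 for $n\ge5$, and asked about $n=2,3,4$.
- Dudarov and Mikulincer [8] constructed a CD(1,∞) surface with $\lambda_k\asymp\sqrt k/(\log k)^{1/4}$. In their example $\lambda_k/m_k\to0$.
- The general lower bounds of Wang [17] and Milman [14, §5] depend on the distribution of the distance function. Milman's bound grows like $\log k$.
- Sharper results exist for special classes. For constant $V$, Bérard and Gallot [6] compared the heat trace with that of the sphere. The comparison of individual eigenvalues with the sphere holds for $n=2$ [13, 3] and fails for $n\ge3$ [13, 2]. For Ricci shrinkers, see He [10].

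### New results

Put
$$G(n,k)=\begin{cases}m_k,&k\le e^n,\\ (\log k)^2/n,&k>e^n.\end{cases}$$

**Theorem 1.** *Every $n$-dimensional CD(1,∞) manifold satisfies*
$$\log Z(t)\le \frac{4n}{t}\quad(t>0),\qquad \log Z(t)\le 8ne^{1-t}\quad(t\ge1), \tag{2}$$
*and*
$$\lambda_k\ge \tfrac1{16}\,G(n,k)\qquad\text{for all }k.$$
*If $2\le m_k\le n$, then also $\lambda_k\ge(m_k-1)\big(1-5/\log\frac{n}{m_k-1}\big)$.*

*Conversely, for all $n\ge2$ and $k\ge1$ there is a CD(1,∞) manifold diffeomorphic to $\mathbb R^n$ with $\lambda_k\le64\,G(n,k)$.*

**Theorem 2.** *There is a universal $c>0$ such that CD(1,∞) and $\mathrm{Ric}\ge0$ imply $\lambda_k\ge c\,m_k$ for all $n$ and $k$.*

**Theorem 3.** *Under (1),*
$$Z(t)\le(1-e^{-t})^{-n}\qquad(t>0).$$
*Equality for one $t$ holds if and only if $(M,g,\mu)$ is standard Gaussian space. Moreover $\lambda_k\ge m_k/3$ for all $k$. If $\ell=\min(n,m_k-1)\ge1$, then*
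$$\lambda_k\ge(m_k-1)\Big(1-\frac{\log_2(8\ell)}{2\ell}\Big).$$

Thus Conjecture 1 holds exactly for heat traces. It holds for individual eigenvalues up to a factor tending to $1$ as $\min(n,m_k)\to\infty$. Some loss is unavoidable:

**Theorem 4.** *For all integers $n\ge3$ and $m\ge3$ there are a complete metric and a potential on $\mathbb R^n$ satisfying (1) such that $\lambda_k<m=m_k$ for $k=\binom{n+m-1}{n}+1$.*

By the contraction principle [14, Theorem 1.7], Conjecture 2 also fails for $n\ge3$. This answers Aryan's question for $n=3,4$. We do not settle Conjectures 1 and 2 for $n=2$, and we have not optimized the constants in the eigenvalue bounds.

### Standard facts

Let $P_s=e^{sL}$, with symmetric kernel $p_s$ relative to $\mu$. For $u\ge0$ put
$$\mathrm{Ent}(u)=\int u\log u\,d\mu-\|u\|_1\log\|u\|_1,\qquad F(u)=\int_{\{u>0\}}\frac{|\nabla u|^2}{u}\,d\mu .$$
The functional $F$ is convex. Under CD(1,∞) we have $P_s1=1$ and the following facts. See [4] for (F1)–(F3), [18] for (F4), and [15] or [1, Lemma 6.1] for (F5).

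- **(F1)** For bounded Lipschitz $u$, $|\nabla P_su|\le e^{-s}P_s|\nabla u|$. Hence $F(P_su)\le e^{-2s}F(u)$ when $u\ge0$.
- **(F2)** Hypercontractivity: $\|P_su\|_2\le\|u\|_{1+e^{-2s}}$.
- **(F3)** Reverse Poincaré inequality: $|\nabla P_su|^2\le P_s(u^2)/(e^{2s}-1)$.
- **(F4)** Log-Harnack inequality: the relative entropy of $p_s(x,\cdot)\mu$ with respect to $p_s(z,\cdot)\mu$ is at most $d(x,z)^2/(4s)$.
- **(F5)** For a probability density $u\in L^2(\mu)$, the Wasserstein distance satisfies $W_2(u\mu,\mu)\le\int_0^\infty F(P_su)^{1/2}\,ds$.

## 2. Proof of Theorem 1

We first bound mutual information by Fisher information, in the spirit of Efroimovich's Euclidean inequality [9]. We then apply this bound to the square of the heat kernel and obtain a differential inequality of Nash type. Assume CD(1,∞) throughout this section.

### An information inequality

The topological dimension enters through the Hessian term that is usually discarded in the Bakry–Émery argument. In the next lemma, $\Delta$ is the unweighted Laplacian.

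**Lemma 5.** *Let $u$ be bounded and Lipschitz with $\inf u>0$, and let $u_s=P_su$. For $r>0$,*
$$\int_0^r\!\!\int u_s\,|\Delta\log u_s|\,d\mu\,ds\le\tfrac12\sqrt{n(1-e^{-2r})\,\|u\|_1F(u)}.$$

*Proof.* Put $w=|\nabla u_s|^2/u_s$, and let $D$ be the Hilbert–Schmidt norm of $\nabla^2\log u_s$. Bochner's formula gives
$$(L-\partial_s)w=2u_s\big(D^2+(\mathrm{Ric}+\nabla^2V)(\nabla\log u_s,\nabla\log u_s)\big)\ge2u_sD^2+2w .$$
The functions $u_s$, $1/u_s$ and $|\nabla u_s|$ are uniformly bounded. Hence $|\nabla w|\le K(1+\sqrt{u_s}\,D)$ for some constant $K$.

By completeness there are compactly supported cutoffs $0\le\chi\le1$ with $|\nabla\chi|\le\delta$ and $\chi\to1$ as $\delta\to0$. Integration by parts gives
$$\frac d{ds}\int\chi^2w\,d\mu+2\int\chi^2w\,d\mu\le-(2-\delta K)\int\chi^2u_sD^2\,d\mu+3\delta K .$$
Multiply by $e^{2s}$ and integrate over $[s_0,s_1]\subset(0,\infty)$. Let $\delta\to0$, and then let $s_0\to0$ and $s_1\to\infty$. By Fatou's lemma and (F1),
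$$2\int_0^\infty e^{2s}\int u_sD^2\,d\mu\,ds\le F(u).$$
Now use $|\Delta\log u_s|\le\sqrt n\,D$ and the Cauchy–Schwarz inequality. ∎

Let $h(x,y)$ be a bounded Lipschitz probability density with respect to $\mu\otimes\mu$, with first marginal $a(x)=\int h(x,y)\,d\mu(y)$. Define
$$I(h)=\int\mathrm{Ent}(h(\cdot,y))\,d\mu(y)-\mathrm{Ent}(a),\qquad J(h)=\int F(h(\cdot,y))\,d\mu(y).$$
Then $I(h)$ is the mutual information of a pair $(X,Y)$ with density $h$. By convexity, $F(a)\le J(h)$. Let $h_s$ and $a_s$ be obtained by applying $P_s$ in the variable $x$.

**Proposition 6.** *For $r>0$,*
$$I(h)-I(h_r)\le\sqrt{n(1-e^{-2r})J(h)}.$$
*In particular, $I(h)\le\sqrt{nJ(h)}$.*

*Proof.* Replacing $h$ by $(1-\delta)h+\delta$ does not increase $J$, and the entropies converge as $\delta\to0$ by bounded convergence. So we may assume $\inf h>0$.

Since $\frac d{ds}\mathrm{Ent}(P_su)=-F(P_su)$,
$$I(h)-I(h_r)=\int_0^r\!\!\int\Big[\int\frac{|\nabla_xh_s|^2}{h_s}\,d\mu(y)-\frac{|\nabla a_s|^2}{a_s}\Big]d\mu(x)\,ds .$$
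Interior parabolic estimates allow differentiation under the integral sign, so $\Delta a_s=\int\Delta_xh_s\,d\mu(y)$. By the identity $|\nabla u|^2/u=\Delta u-u\Delta\log u$, the bracket therefore equals, at each $x$,
$$a_s\,\Delta\log a_s-\int h_s\,\Delta_x\log h_s\,d\mu(y).$$
By Lemma 5, and Cauchy–Schwarz in $y$, each of these two terms contributes at most $\frac12\sqrt{n(1-e^{-2r})J(h)}$.

Finally, $I(h_r)\to0$ as $r\to\infty$, by the spectral gap and bounded convergence. ∎

### The heat trace

Let $\Omega$ be a relatively compact smooth domain, with $\Omega=M$ if $M$ is compact. Let $q_t$ be the Dirichlet heat kernel of $L$ on $\Omega$, extended by zero. Its trace is $Z_\Omega(t)=\iint q_{t/2}^2\,d\mu\,d\mu$. Along an exhaustion of $M$ we have $q_t\uparrow p_t$, so $Z_\Omega\uparrow Z$. Put $\mathcal Y=\log Z_\Omega$.

**Lemma 7.** *The density $h=q_{t/2}^2/Z_\Omega(t)$ satisfies $J(h)=-4\mathcal Y'(t)$ and $I(h)\ge\mathcal Y(t)$.*

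*Proof.* Write $q=q_{t/2}$. It is smooth on $\overline\Omega\times\overline\Omega$ and vanishes on the boundary, so $h$ is bounded and Lipschitz. The eigenfunction expansion gives $\iint|\nabla_xq|^2=-Z_\Omega'(t)$, which is the first claim.

By the symmetry of $h$,
$$I(h)=\iint h\log\frac{h}{a(y)^2}=\log Z_\Omega-2\iint h\log\frac{Z_\Omega\,a(y)}{q}.$$
By Jensen's inequality, the last integral is at most $\log\iint q(x,y)a(y)\,d\mu\,d\mu$. This is at most $0$, because $\int q(x,y)\,d\mu(x)\le1$. ∎

Suppose $\mathcal Y(t)>0$. Since $\mathcal Y$ is nonincreasing, it is positive on $(0,t]$. On that interval, Proposition 6 and Lemma 7 give $\mathcal Y^2\le-4n\mathcal Y'$, that is, $(1/\mathcal Y)'\ge1/(4n)$. Hence $\mathcal Y(t)\le4n/t$. Exhausting $M$ proves the first bound in (2).

For $t\ge1$ put $\theta=2/(1+e^{t-1})\le1$. By (F2) and interpolation between $L^1$ and $L^2$,
$$p_t(x,x)=\|P_{(t-1)/2}\,p_{1/2}(x,\cdot)\|_2^2\le\|p_{1/2}(x,\cdot)\|_{1+e^{1-t}}^2\le p_1(x,x)^\theta .$$
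Jensen's inequality gives $Z(t)\le Z(1)^\theta$, which proves the second bound in (2).

### Eigenvalue bounds

Let $k\ge2$. For every $t>0$,
$$\log k\le t\lambda_k+\log Z(t). \tag{3}$$
Taking $t=2\sqrt{n/\lambda_k}$ gives $\lambda_k\ge(\log k)^2/(16n)$.

If $\lambda_k\le8n$, take $t=1+\log(8n/\lambda_k)$ instead. Since $8e^2<60$, this gives
$$\log k\le\lambda_k\log(60n/\lambda_k). \tag{4}$$
The right side is increasing in $\lambda_k\in(0,8n]$.

If $m_k=1$, then $\lambda_k\ge m_k$. Otherwise put $j=m_k-1\ge1$ and $x=n/j$. Then
$$k>\binom{n+j}{n}\ge\max\{(1+j/n)^n,\ (1+x)^j\}. \tag{5}$$

Suppose $k\le e^n$. Then (5) gives $x\ge1/(e-1)>4/7$. If $\lambda_k\le j/15$, then (4) and (5) give
$$15\log(1+x)<\log(900x).$$
This is false at $x=4/7$. It remains false for larger $x$, because the left side minus the right side increases for $x\ge1/14$. Thus $\lambda_k>j/15$. Since $\lambda_k\ge1$, we get $m_k=j+1\le16\lambda_k$.

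Now suppose $j<n$ and $\vartheta=\lambda_k/j\le1$. Then (4) and (5) give
$$(1-\vartheta)\log x\le\vartheta\log(60/\vartheta)\le\log60<5.$$
This is the remaining lower bound.

### Optimality

For $k\le e^n$, use Gaussian space.

For $k>e^n$, let $g_H$ be the metric of curvature $-1$ on $\mathbb H^n$. Put $g=(n-1)g_H$ and $V=d_g(o,\cdot)^2$. Then $\mathrm{Ric}=-g$ and $\nabla^2V\ge2g$, so CD(1,∞) holds. For compactly supported Lipschitz $u$,
$$\int|\nabla(ue^{V/2})|^2e^{-V}=\int|\nabla u|^2+\Big(\frac{|\nabla V|^2}4-\frac{\Delta V}2\Big)u^2\le\int|\nabla u|^2+Vu^2, \tag{6}$$
where the integrals are against $\mathrm{vol}_g$.

Now measure distances in $g_H$, and put $R=2+\frac{\log k}{n-1}$. Since $\sinh(s+c)\ge e^c\sinh s$ for $s,c\ge0$, a maximal $2$-separated subset of $B(o,R)$ has at least
$$\mathrm{vol}\,B_R/\mathrm{vol}\,B_2\ge e^{(n-1)(R-2)}=k$$
points. The open unit balls around them are disjoint.

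On each ball take $u=\min\{1,n(1-s)\}$, where $s$ is the distance to the centre. Since $\sinh(s)/s^2$ decreases on $(0,1]$,
$$\mathrm{vol}\,B_1/\mathrm{vol}\,B_{1-1/n}\le(1-1/n)^{-2n}\le16 .$$
So (6) and the min–max principle give
$$\lambda_k\le\frac{16n^2}{n-1}+(n-1)(R+1)^2\le\frac{32(\log k)^2}{n-1}\le\frac{64(\log k)^2}{n}.$$
This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We need a moment bound. Milman [14, §6] raised the question whether CD(1,∞) on a manifold diffeomorphic to $\mathbb R^n$ gives $\int d(o,\cdot)^2d\mu\le n$ for some $o$. The following bound holds without topological assumptions.

**Proposition 8.** *Under CD(1,∞), $\iint d(x,y)^2\,d\mu\,d\mu\le\pi^2n/4$.*

*Proof.* By duality, (F3) gives
$$\int\frac{(\partial_ep_s(x,y))^2}{p_s(x,y)}\,d\mu(y)\le\frac1{e^{2s}-1}$$
for each unit vector $e\in T_xM$. Sum over an orthonormal basis, integrate in $x$, and use the symmetry of $p_s$. This yields
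$$\int F(p_s(x,\cdot))\,d\mu(x)\le\frac n{e^{2s}-1}.$$
Applying (F5) to $p_\delta(x,\cdot)$ and letting $\delta\to0$ gives
$$\|d(x,\cdot)\|_2\le\int_0^\infty F(p_s(x,\cdot))^{1/2}ds.$$
Conclude by Minkowski's inequality and $\int_0^\infty(e^{2s}-1)^{-1/2}ds=\pi/2$. ∎

**Proposition 9.** *Assume CD(1,∞) and $\mathrm{Ric}\ge0$. Every compactly supported Lipschitz probability density $h$ satisfies*
$$I(h)\le n\log\big(C_0(1+J(h)/n)\big),\qquad C_0=15e^{14}.$$

*Proof.* We may assume $J=J(h)<\infty$. Put $\sigma=\sqrt{n+J}$, $\varepsilon=n/\sigma\le\sigma$ and $r=n/\sigma^2$.

Let $\{z_i\}$ be a maximal $\varepsilon$-separated subset of $M$. By the Bishop–Gromov inequality, a ball of radius $R$ contains at most $(1+4R/\varepsilon)^n$ of these points. Put
$$\psi_i=\Big(1-\frac{d(\cdot,z_i)}{2\varepsilon}\Big)_+^{2n},\qquad S=\sum_i\psi_i\ge4^{-n},\qquad\varphi_i=\psi_i/S .$$
At each point at most $9^n$ of the $\psi_i$ are nonzero. Summing over those and using Hölder's inequality, we have almost everywhere
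$$\sum_i\frac{|\nabla\varphi_i|^2}{\varphi_i}\le\frac1S\sum_i\frac{|\nabla\psi_i|^2}{\psi_i}\le\frac{\sigma^2}{S}\sum_i\psi_i^{1-1/n}\le\sigma^2\Big(\frac{9^n}S\Big)^{1/n}\le36\sigma^2 .$$

Let $(X,Y)$ have density $h$. Given $(X,Y)$, choose an index $Q=i$ with probability $\varphi_i(X)$. Put $w_i=\mathbb P(Q=i)$, and $h_i=\varphi_i(x)h/w_i$ when $w_i>0$. The chain rule for mutual information gives
$$I(h)\le H(Q)+\sum_iw_iI(h_i), \tag{7}$$
where $H$ is Shannon entropy.

*The sum in (7).* Since $\sum_i\nabla\varphi_i=0$, we have $\sum_iw_iJ(h_i)\le J+36\sigma^2\le37\sigma^2$.

Mutual information is at most the mean relative entropy of the conditional laws with respect to any fixed probability measure. Use the measure $p_r(z_i,\cdot)\mu$. Convexity of relative entropy and (F4) then give
$$I((h_i)_r)\le(2\varepsilon)^2/(4r)=n.$$
By Proposition 6,
$$\sum_iw_iI(h_i)\le n+\sqrt{2nr\cdot37\sigma^2}\le10n .$$

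*The entropy in (7).* By Proposition 8, choose $o$ with $\|d(o,\cdot)\|_2\le\frac\pi2\sqrt n$. By (F5) and (F1), $W_2(a\mu,\mu)\le\sqrt J$. Hence $\mathbb E\,d(o,X)\le2\sigma$ and $\mathbb E\,d(o,z_Q)\le4\sigma$. The packing bound gives
$$\sum_ie^{-n\,d(o,z_i)/\sigma}\le\sum_{l\ge1}(5l\sigma/\varepsilon)^ne^{-n(l-1)}\le(15\sigma/\varepsilon)^n .$$
Gibbs' inequality now yields $H(Q)\le4n+n\log(15\sigma/\varepsilon)$. Since $\sigma/\varepsilon=1+J/n$, the proposition follows. ∎

To prove Theorem 2, put $w=Z_\Omega^{1/n}$. Lemma 7 and Proposition 9 give $w\le C_0(1-4w'/w)$. If $w(t)>2C_0$, then $w>2C_0$ on $(0,t]$, and so $(1/w)'\ge1/(8C_0)$ there. In either case $w(t)\le8C_0/t$ for $t\le1$. Thus
$$Z(t)\le(8C_0/t)^n\qquad(0<t\le1).$$

Theorem 1 covers $k\le e^n$. For $k>e^n$ it gives $\lambda_k\ge n/16$, so we may take $t=n/(16\lambda_k)$ in (3). Together with (5), this gives
$$m_k/n\le k^{1/n}\le128\,e^{1/16}C_0\,\lambda_k/n .\qquad∎$$

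## 4. Proof of Theorem 3

We compare the heat flow with a flow that has the same drift and a larger diffusivity. The resulting Harnack inequality is modelled on that of Li and Yau [12]. The comparison of two diffusions of unequal speed is related to Kuwada's coupling argument [11].

Under (1), $V$ is proper and has a unique critical point $o$, its minimum. Exhaust $M$ by the smooth connected domains $\Omega=\{V<c\}$, with outer normal $\nu=\nabla V/|\nabla V|$. By convexity of $V$:

(∗) A geodesic from a point of $\Omega$ to a point of $\partial\Omega$ arrives with $\langle\dot\gamma,\nu\rangle>0$.

Fix $t>0$. For $0<s\le t$ define
$$b=\Big(1-\frac{1-e^{-2s}}{2\sinh t}\Big)^{-1},\qquad\kappa=\frac1{(b-1)(e^{2s}-1)},\qquad A=\frac n2\log b .$$
Then $b'=2b(b-1)/(e^{2s}-1)$, and consequently
$$\kappa'=-2\kappa-2(b^2-1)\kappa^2,\qquad A'=n\kappa(b-1)^2. \tag{8}$$
The endpoint values are
$$b(0)=1,\qquad\kappa(0+)=\infty,\qquad b(t)=\frac1{1-e^{-t}},\qquad\kappa(t)=\frac1{e^t+1}.$$

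Let $0\le f\in C_c^\infty(\Omega)$. Let $u$ solve $\partial_su=Lu$ with Dirichlet conditions and $u(0)=f$. Let $v$ solve
$$\partial_sv=b(s)^2\Delta v-\langle\nabla V,\nabla v\rangle,\qquad\partial_\nu v=0,\qquad v(0)=f. \tag{9}$$

**Lemma 10.** *For $x,z\in\Omega$,*
$$u(t,x)\le b(t)^{n/2}e^{\kappa(t)d(x,z)^2/2}\,v(t,z).$$

*Proof.* Assume $f\not\equiv0$ and fix $\delta>0$. Put $\varphi=\log u$, $\psi=\log(v+\delta)$ and
$$\Phi=\varphi(s,x)-\psi(s,z)-\tfrac12\kappa(s)d(x,z)^2-A(s)-\delta s$$
on $(0,t]\times\Omega\times\overline\Omega$. It suffices to show $\Phi\le0$ and let $\delta\to0$.

We have $\Phi\to-\infty$ uniformly as $x\to\partial\Omega$. As $s\to0$, both $u$ and $v$ tend to $f$ uniformly and $\kappa\to\infty$. Hence $\limsup_{s\to0}\sup_{x,z}\Phi\le0$. So if $\Phi$ is positive somewhere, it attains its maximum at some $(s,x,z)$.

Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $z$ to $x$, and let $d=d(x,z)$. Energy dominates squared distance. Therefore, for every variation $\gamma_\tau$ with endpoints in $\overline\Omega$, the smooth function
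$$\tau\mapsto\varphi(s,\gamma_\tau(1))-\psi(s,\gamma_\tau(0))-\frac\kappa2\int_0^1|\dot\gamma_\tau|^2$$
is maximal at $\tau=0$. This remains true when $x$ is a cut point of $z$.

If $z\in\partial\Omega$, moving $z$ along $-\nu$ increases this function to first order, by (∗) and the Neumann condition. Hence $z\in\Omega$.

The first variation gives $\nabla\varphi(x)=\kappa\dot\gamma(1)$ and $\nabla\psi(z)=\kappa\dot\gamma(0)$. Both have length $\kappa d$, and
$$\langle\nabla V,\nabla\varphi\rangle(x)-\langle\nabla V,\nabla\psi\rangle(z)=\kappa\int_0^1\nabla^2V(\dot\gamma,\dot\gamma)\ge\kappa d^2 .$$

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma$. Sum the second variations for
$$\gamma_\tau(r)=\exp_{\gamma(r)}\big(\tau(b+(1-b)r)e_i(r)\big).$$
This gives
$$\Delta\varphi(x)-b^2\Delta\psi(z)\le\kappa\Big[n(b-1)^2-\int_0^1(b+(1-b)r)^2\,\mathrm{Ric}(\dot\gamma,\dot\gamma)\,dr\Big]\le n\kappa(b-1)^2 .$$

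The equations for $u$ and $v$, together with (8), now give
$$0\le\partial_s\Phi\le n\kappa(b-1)^2-A'+d^2\big((1-b^2)\kappa^2-\kappa-\tfrac12\kappa'\big)-\delta=-\delta,$$
a contradiction. ∎

Next we construct a supersolution of (9). Put $\varrho=d(o,\cdot)$ and $U=V-V(o)-\varrho^2/2\ge0$. For $0\le s\le t$ define
$$N=e^t+1-b(1-e^{-2s}),\qquad\beta=\frac{e^{-2s}}N,\qquad B=\frac n2\log\frac{N(0)}N,\qquad\Theta=e^{\beta\varrho^2/2+B}.$$
We have $N'=-2b^2e^{-2s}$ and $N(t)=e^t-e^{-t}>0$. Therefore
$$\beta'=2b^2\beta^2-2\beta,\qquad B'=nb^2\beta,\qquad\beta(0)=\kappa(t),\qquad\Theta(t,o)=b(t)^{n/2}. \tag{10}$$

Let $\zeta\in C_c^\infty((0,t)\times\Omega)$ satisfy $0\le\zeta\le\beta U\Theta$. The choice $\zeta=0$ is allowed; other choices are needed only for rigidity. Let $\tilde v$ solve (9) with zero initial data and with $\zeta$ added to the right side of the equation.

**Lemma 11.** *If $f\le\Theta(0,\cdot)$, then $v+\tilde v\le\Theta$.*

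*Proof.* Suppose not, and put $\psi=\log(v+\tilde v)$. For small $\delta>0$, the function $\Psi=\psi-\log\Theta-\delta s$ has a positive maximum at some $(s,x)$ with $s>0$.

Vary a minimizing geodesic $\gamma$ from $o$ to $x$ as in Lemma 10, keeping $o$ fixed. This shows that $x\in\Omega$, $\nabla\psi=\beta\dot\gamma(1)$ and $\Delta\psi\le n\beta$. Uniform convexity gives
$$\langle\nabla V,\dot\gamma(1)\rangle\ge V(x)-V(o)+\varrho^2/2=\varrho^2+U .$$
At $(s,x)$ we also have $\zeta/(v+\tilde v)\le\zeta/\Theta\le\beta U$. By (10),
$$0\le\partial_s\Psi\le b^2(n\beta+\beta^2\varrho^2)-\beta\varrho^2-\tfrac12\beta'\varrho^2-B'-\delta=-\delta,$$
a contradiction. ∎

**The trace inequality.** The positive linear functional $f\mapsto v(t,o)$ is given by a finite measure $\eta$ on $\Omega$. Lemma 10 with $z=o$ says that, for every $x\in\Omega$,
$$q_t(x,y)\,d\mu(y)\le b(t)^{n/2}\,\Theta(0,x)\,d\eta(y)$$
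as measures in $y$.

Partition $\Omega$ into finitely many Borel sets of small diameter. Integrate this inequality over each set, with $x$ chosen in that set, and sum. Then let the diameters tend to zero. Uniform continuity of $q_t$ and $\Theta$, followed by Lemma 11, gives
$$Z_\Omega(t)\le b(t)^{n/2}\int\Theta(0,\cdot)\,d\eta\le b(t)^{n/2}\big(b(t)^{n/2}-\tilde v(t,o)\big). \tag{11}$$
Taking $\zeta=0$ and exhausting $M$ proves $Z(t)\le(1-e^{-t})^{-n}$.

**Rigidity.** Suppose $U\not\equiv0$. Fix a nonzero $\zeta$ as above, supported over one sublevel set $\Omega_0$. For all $\Omega\supset\Omega_0$, $\tilde v$ dominates the corresponding Dirichlet solution on $\Omega_0$. That solution is positive at $(t,o)$ by the strong maximum principle. So (11) gives strict inequality in the limit.

Equality therefore forces $V=V(o)+\varrho^2/2$. Laplacian comparison then gives $\Delta V\le n$, and hence $\nabla^2V=g$. By Tashiro's theorem [16], a complete manifold carrying such a function is Euclidean. Thus $\mu$ is the standard Gaussian.

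**Eigenvalues.** Let $k\ge2$. Optimizing (3) in $t$ gives $k\le E_n(\lambda_k)$, where
$$E_n(\lambda)=\inf_{t>0}\frac{e^{t\lambda}}{(1-e^{-t})^n}=\Big(1+\frac n\lambda\Big)^\lambda\Big(1+\frac\lambda n\Big)^n .$$
Note that $\partial_\lambda\log E_n=\log(1+n/\lambda)$ and $\partial_n\log E_n=\log(1+\lambda/n)$.

Write $m=m_k$. The bound $\lambda_k\ge m/3$ follows from $\lambda_2\ge1$ if $m\le3$, and from Milman's theorem if $n=1$. For $m\ge4$ and $n\ge2$ it suffices to prove
$$E_n(m/3)\le\binom{n+m-1}{n}.$$
We use induction on $n$.

For $n=2$ and $m=4$, we have $E_2(4/3)<9.5<10$. For $n=2$ and $m\ge5$, the inequality $(1-e^{-t})^{-1}\le e^{t/2}/t$ gives
$$E_2(m/3)\le e^2(m+3)^2/36\le m(m+1)/2 .$$
Passing from $n$ to $n+1$ multiplies $E_n(m/3)$ by at most $1+\frac m{3n}$. It multiplies the binomial coefficient by $1+\frac{m-1}{n+1}$, which is larger. This completes the induction.

Finally, let $j=m-1\ge1$ and suppose $\lambda_k<j$. The standard estimate [7, Lemma 17.5.1] gives
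$$k>\binom{n+j}n\ge\frac{E_n(j)}{\sqrt{8nj/(n+j)}}\ge\frac{E_n(j)}{\sqrt{8\ell}}.$$
Hence
$$(j-\lambda_k)\log(1+n/j)\le\log\frac{E_n(j)}{E_n(\lambda_k)}\le\tfrac12\log(8\ell).$$
Since $j\log(1+n/j)\ge\ell\log2$, the last assertion of Theorem 3 follows. ∎

## 5. Proof of Theorem 4

We place a plane of negative sectional curvature at the minimum of $V$, and then rescale. The test space consists of the polynomials of degree less than $m$ and one function of angular frequency $m$. This choice of test space follows Aryan [2], whose examples are smoothed cones.

**A local model.** Fix $1<\alpha<m/(m-1)$. On $\mathbb H^2\times\mathbb R$ put
$$g_1=dr^2+\sinh^2r\,d\theta^2+\omega(r)^2dz^2,\qquad\omega=e^{-3r^2/5},$$
$$V_1=\frac{r^2}2+\frac{r^4}{400}+\frac{\alpha z^2}2 .$$
In the coordinates $x=(r\cos\theta,r\sin\theta,z)$, the metric is Euclidean up to $O(|x|^2)$. At $0$ the coordinate planes have curvatures $-1,\frac65,\frac65$. The Ricci eigenvalues there are $\frac15,\frac15,\frac{12}5$.

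For $X$ tangent to $\mathbb H^2$ and $e=\omega^{-1}\partial_z$,
$$\nabla^2V_1(X,X)\ge\Big(1+\frac{r^2}{100}\Big)|X|^2,$$
$$\nabla^2V_1(X,e)=X(\alpha z/\omega)=O(r|z|)\,|X|,\qquad\nabla^2V_1(e,e)=\alpha+O(r^2).$$
Since $\alpha>1$, the mixed term is absorbed by the diagonal terms when $r$ and $z$ are small. Thus $\nabla^2V_1\ge g_1$ near $0$.

**A complete metric.** On $\mathbb R^3$ put $s=|x|$, $w=(s+\tanh s)/2$ and $g_0=ds^2+w^2g_{S^2}$. This metric is smooth, complete and positively curved, and it is Euclidean up to $O(|x|^2)$. The proper function $W=\int_0^sw$ satisfies $\nabla^2_{g_0}W=w'g_0\ge g_0/2$.

We glue with a logarithmic cutoff, a standard device (see [5]). Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ put
$$\chi_\delta=\chi(\log|x|/\log\delta),\qquad g=g_0+\chi_\delta(g_1-g_0).$$
Then $g=g_1$ for $|x|\le\delta^2$, and $g=g_0$ for $|x|\ge\delta$.

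We have $g_1-g_0=O(|x|^2)$ and $|x||\partial\chi_\delta|+|x|^2|\partial^2\chi_\delta|=O(1/|\log\delta|)$. So $g\to g_0$ in $C^1$ as $\delta\to0$, and, uniformly on $|x|\le\delta$,
$$\mathrm{Ric}_g=(1-\chi_\delta)\,\mathrm{Ric}_{g_0}(0)+\chi_\delta\,\mathrm{Ric}_{g_1}(0)+o(1).$$
Fix $\delta$ so small that $\mathrm{Ric}_g>0$ and $\nabla_g^2W\ge g/4$ everywhere.

**A global potential.** Choose $c>0$ such that $g=g_1$ and $\nabla^2V_1\ge g$ on $\{W\le3c\}$. Let $\xi\in C_c^\infty(\mathbb R^3)$ equal $1$ on this set. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,c]$ and $\phi'=1$ on $[2c,\infty)$. Put
$$V=\xi V_1+\Lambda\,\phi(W).$$
On $\{W<3c\}$ we have $\nabla^2V\ge g$, because $\phi(W)$ is convex. On $\{W\ge2c\}$ the same holds once $\Lambda$ is large. Also $V=V_1$ near $0$.

If $n>3$, take the product with $\mathbb R^{n-3}$ and add $|y|^2/2$ to $V$.

For every $\tau>0$, the pair $(g/\tau,V/\tau)$ satisfies (1). Its Rayleigh quotient is
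$$R_\tau(u)=\tau\,\frac{\int|\nabla u|_g^2\,e^{-V/\tau}\,d\mathrm{vol}_g}{\int u^2\,e^{-V/\tau}\,d\mathrm{vol}_g}.$$

**Test functions.** Let $\chi_0$ be a fixed product of cutoffs in $r$, $z$ and $y$. Take it equal to $1$ near the origin, and supported where the local model is valid.

Let $\mathcal P_\tau$ consist of the functions $\chi_0\,P((x,y)/\sqrt\tau)$, where $P$ is a polynomial of degree at most $m-1$. This space has dimension $\binom{n+m-1}n$. Substitute $(x,y)\mapsto\sqrt\tau\,(x,y)$ and let $\tau\to0$. The two normalized quadratic forms converge to those of Euclidean space with potential $(r^2+\alpha z^2+|y|^2)/2$. Expansion in Hermite polynomials gives
$$\lim_{\tau\to0}\max_{\mathcal P_\tau\setminus\{0\}}R_\tau=\alpha(m-1)<m .$$

Next let $f=\tanh^m(r/2)\cos m\theta$. It is harmonic on $\mathbb H^2$, and $\partial_rf=mf/\sinh r$. The weighted measure is a product on the support of $\chi_0$. Its $\mathbb H^2$ factor is $e^{-\Phi}dA$, where
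$$\Phi=\frac1\tau\Big(\frac{r^2}2+\frac{r^4}{400}\Big)+\frac{3r^2}5 .$$
The cutoff contributes errors that are exponentially small in $1/\tau$. Up to such errors, integration by parts on $\mathbb H^2$ gives
$$R_\tau(\chi_0f)=m\Big\langle\frac{\tau\Phi'(r)}{\sinh r}\Big\rangle,$$
where $\langle\cdot\rangle$ is the average with respect to $f^2e^{-\Phi}dA$. We have
$$\frac{\tau\Phi'(r)}{\sinh r}=1+\frac65\tau-\frac{47}{300}r^2+O(r^4+\tau r^2).$$
Laplace's method gives $\langle r^2\rangle=2(m+1)\tau+O(\tau^2)$ and $\langle r^4\rangle=O(\tau^2)$. Therefore
$$R_\tau(\chi_0f)=m\Big(1+\frac{180-47(m+1)}{150}\,\tau+O(\tau^2)\Big).$$
For $m\ge3$ and small $\tau$, this is less than $m$.

Functions in $\mathcal P_\tau$ have angular frequencies at most $m-1$ in $\theta$. They are therefore orthogonal to $\chi_0f$ for both quadratic forms. Hence, for small $\tau$, we have $R_\tau<m$ on the nonzero elements of $\mathcal P_\tau\oplus\mathbb R\chi_0f$. The min–max principle gives $\lambda_k<m=m_k$ for $k=\binom{n+m-1}n+1$. ∎
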